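\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of Tuza's conjecture for cographic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Nomoto and van der Pol (\textit{Tuza's conjecture for binary geometries}, 2021) proved that $\tau(M) \le 2\nu(M)$ for every cographic matroid $M$, where $\tau(M)$ is the least number of elements that meet all triangles of $M$, and $\nu(M)$ is the greatest number of disjoint triangles.
	We give a short proof, by showing that the triangles of a simple cographic matroid split into two families, each of which has a totally unimodular incidence matrix.
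\end{abstract}

\maketitle

\section{Introduction}

A \emph{triangle} of a matroid $M$ is a circuit with three elements. A \emph{packing} is a family of disjoint triangles, and a \emph{hitting set} is a set of elements that intersects all triangles. Let $\nu(M)$ denote the largest size of a packing and $\tau(M)$ the smallest size of a hitting set. For a graph $G$, the parameters $\nu(G)$ and $\tau(G)$ are those of its cycle matroid. The union of a maximum packing is a hitting set, so $\tau \le 3\nu$. For graphs, more is expected.

\begin{conjecture}[Tuza~\cite{Tuza1981}]\label{conj:tuza}
	Every simple graph $G$ satisfies $\tau(G) \le 2\nu(G)$.
\end{conjecture}

Tuza~\cite{Tuza1990} settled the planar case, and Chapuy, DeVos, McDonald, Mohar and Scheide~\cite{Chapuy2014} extended his result to weighted planar graphs. For arbitrary graphs, Haxell~\cite{Haxell1999} obtained the factor $\tfrac{66}{23}$, which a recent preprint~\cite{Vuong2026} lowers to $\tfrac{8}{3}$.

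Nomoto and van der Pol~\cite{NomotoVanderPol2021} proposed that Conjecture~\ref{conj:tuza} extends to all simple binary matroids with no Fano restriction. Their main result is the following theorem, in which $M$ may have loops and parallel elements.

\begin{theorem}[\cite{NomotoVanderPol2021}]\label{thm:cographic}
	Every cographic matroid $M$ satisfies $\tau(M) \le 2\nu(M)$.
\end{theorem}

Their proof develops the method of~\cite{Tuza1990,Chapuy2014}. It takes a minimal weighted counterexample and alters the weights to exclude several configurations, among them even and odd ``crowns''. It then finds a crown by analysing the smaller side of a carefully chosen 3-edge cut.

The proof in this paper needs no reducible configurations, and the weights play no part until its last line. We derive Theorem~\ref{thm:cographic} from a statement about the triangles alone.

\begin{theorem}\label{thm:partition}
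	The triangles of a simple cographic matroid can be partitioned into two (possibly empty) families, each with a totally unimodular incidence matrix.
\end{theorem}

Within each family the hitting number equals the packing number, so the factor~2 in Theorem~\ref{thm:cographic} is just the number of families. Since the cycle matroid of a planar graph is cographic, the planar results are recovered as well.

\begin{corollary}[\cite{Tuza1990,Chapuy2014}]
	Every planar graph $G$, with or without parallel edges, satisfies $\tau(G) \le 2\nu(G)$.
\end{corollary}

We rely on three textbook theorems, stated in Section~\ref{sec:tools}. The three lemmas of Section~\ref{sec:triads} are proved in full, but their ideas are known. Lemma~\ref{lemma:cross} belongs to the theory of minimum cuts~\cite{DKL1976}, and a version of it also appears in~\cite{NomotoVanderPol2021}. Lemma~\ref{lemma:tu} is an instance of the total unimodularity of cross-free families of cuts, as used by Edmonds and Giles~\cite{EdmondsGiles1977}. Lemma~\ref{lemma:colour} follows the reduction of path colouring in trees to edge-colouring~\cite{Tarjan1985,RaghavanUpfal1994}.

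Colourings in which every triangle receives three different colours have been applied to Tuza's conjecture before. When three colours suffice in total, the conjectured bound follows from a theorem of Aharoni~\cite{Aharoni2001}; see~\cite{LBT2012} and~\cite[Section~4.3]{NomotoVanderPol2021}. Cographic matroids may need four colours, as the Petersen graph shows. To our knowledge, Theorem~\ref{thm:partition} and its derivation from such a 4-colouring are new.

\section{Preliminaries and notation}

\subsection{Cographic matroids and triads}\label{sec:cographic}

Graphs are finite and may have loops and parallel edges. Let $G = (V,E)$ be a graph. For a non-empty proper subset $X$ of $V$, the \emph{cut} $\delta(X)$ consists of the edges with exactly one end in $X$; its \emph{sides} are $X$ and $V \setminus X$. We call $G$ \emph{3-edge-connected} if all its cuts have at least three edges. In such a graph, a cut with exactly three edges is a \emph{triad}.

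A matroid is \emph{cographic} if its circuits are the minimal non-empty cuts of some graph $G$. Identifying one vertex from each component, we may take $G$ to be connected. If the matroid is simple, then $G$ is 3-edge-connected, and the triangles of the matroid are exactly the triads of $G$.

\subsection{Weighted packings and hitting sets}\label{sec:weights}

Let $\cF$ be a family of non-empty subsets of a finite set $E$. Its \emph{incidence matrix} $A$ has the characteristic vectors of the members of $\cF$ as rows. For $w\colon E \to \bZ_{\ge 0}$, put
\begin{align*}
	\nu_w(\cF) &= \max\left\{\one^\top x : A^\top x \le w,\ x \in \bZ_{\ge 0}^{\cF}\right\}, \\
	\tau_w(\cF) &= \min\left\{w^\top y : Ay \ge \one,\ y \in \bZ_{\ge 0}^{E}\right\}.
\end{align*}
When $\cF$ is the family of all triangles of a matroid $M$, we write $\nu_w(M)$ and $\tau_w(M)$.

Given a cographic matroid $M$, delete its loops and all but one element of each parallel class. The resulting matroid $M'$ is simple and cographic. Let $w(e)$ be the size of the parallel class of $e$ in $M$. A hitting set of $M'$ becomes one of $M$ on taking whole parallel classes, and triangles of $M'$ that use each $e$ at most $w(e)$ times become disjoint in $M$ on choosing different parallel copies. Hence
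\begin{equation}\label{eq:simplify}
	\tau(M) \le \tau_w(M') \qquad\text{and}\qquad \nu_w(M') \le \nu(M).
\end{equation}

\subsection{Three classical theorems}\label{sec:tools}

A matrix is \emph{totally unimodular} if all its square submatrices have determinant $0$ or $\pm 1$. This property is preserved by transposing, by deleting rows, and by negating rows or columns. For the next two results, see~\cite[Chapter~19]{Schrijver1986}; the first is the Hoffman--Kruskal theorem combined with linear programming duality.

\begin{theorem}[\cite{HoffmanKruskal1956}]\label{thm:hk}
	If $\cF$ has a totally unimodular incidence matrix, then $\tau_w(\cF) = \nu_w(\cF)$ for every $w\colon E \to \bZ_{\ge 0}$.
\end{theorem}

\begin{theorem}[Ghouila-Houri~\cite{GhouilaHouri1962}]\label{thm:gh}
	A matrix is totally unimodular if and only if, for every set of rows, these rows can be given signs so that their signed sum has all entries in $\{0,\pm 1\}$. The same holds with columns in place of rows.
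\end{theorem}

We also use the case $\Delta = 3$ of Shannon's bound $\lfloor 3\Delta/2 \rfloor$ on the chromatic index.

\begin{theorem}[\cite{Shannon1949}]\label{thm:shannon}
	A loopless graph of maximum degree at most~3 has a proper edge-colouring with four colours.
\end{theorem}

\section{Cographic matroids}

Throughout this section, $G = (V,E)$ is a 3-edge-connected graph.

\subsection{Triads}\label{sec:triads}

We first show that triads do not cross.

\begin{lemma}\label{lemma:cross}
	If $\delta(X)$ and $\delta(Y)$ are triads, then one of the sets $X \cap Y$, $X \setminus Y$, $Y \setminus X$ and $V \setminus (X \cup Y)$ is empty.
\end{lemma}

\begin{proof}
	Otherwise these sets define four cuts, each of size at least~3. An edge lies in two of them if it belongs to $\delta(X) \cup \delta(Y)$, and in none if it does not. So the four sizes sum to at most~12, and all of them equal~3. But then $\delta(X)$, being the symmetric difference of $\delta(X \cap Y)$ and $\delta(X \setminus Y)$, has even size: a contradiction.
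\end{proof}

Fix a vertex $r$, and for each triad $T$ let $X_T$ be the side of $T$ that avoids $r$. By Lemma~\ref{lemma:cross}, any two of the sets $X_T$ are disjoint or nested. Orient $G$ arbitrarily, and let $N$ be the matrix with rows indexed by the triads and columns indexed by $E$ in which
\begin{equation*}
	N_{T,e} = \one_{X_T}(u) - \one_{X_T}(v) \qquad\text{if $e$ is directed from $u$ to $v$.}
\end{equation*}
Thus $N_{T,e} = \pm 1$ if $e \in T$, and $N_{T,e} = 0$ otherwise.

\begin{lemma}\label{lemma:tu}
	The matrix $N$ is totally unimodular.
\end{lemma}

\begin{proof}
	Let $\cS$ be a set of triads. Give $T \in \cS$ the sign $s_T = (-1)^k$, where $k$ is the number of $S \in \cS$ with $X_S \supsetneq X_T$, and put $p = \sum_{T \in \cS} s_T \one_{X_T}$. The sets $X_T$, $T \in \cS$, that contain a given vertex form a chain, and their signs, from the largest set down, are $+1, -1, +1, \ldots$. So $p$ takes only the values $0$ and $1$. In the column of an edge from $u$ to $v$, the signed sum of the rows in $\cS$ equals $p(u) - p(v) \in \{0, \pm 1\}$, and Theorem~\ref{thm:gh} applies.
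\end{proof}

\begin{lemma}\label{lemma:colour}
	The edges of $G$ can be coloured with $1,2,3,4$ so that every triad receives three different colours.
\end{lemma}

\begin{proof}
	We use induction on $|V|$. Loops lie in no triad, so we may delete them. If every triad has a side consisting of a single vertex, split each vertex of degree $d > 3$ into $d$ vertices of degree~1 and apply Theorem~\ref{thm:shannon}.

	Otherwise, some triad $T$ has at least two vertices on each side. Form $G_1$ and $G_2$ by shrinking one side or the other to a single vertex, discarding the edges within that side. Every cut of $G_i$ is a cut of $G$, so both graphs are 3-edge-connected and can be coloured by induction. Their common edges are those of $T$, which is a triad of both, so after permuting the colours in $G_2$ the two colourings combine to a colouring of $G$. If $S$ is any triad of $G$, then by Lemma~\ref{lemma:cross} some side of $T$ lies within a side of $S$. Hence $S$ is a triad of $G_1$ or $G_2$, and receives three different colours.
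\end{proof}

\subsection{Proofs of Theorems~\ref{thm:cographic} and~\ref{thm:partition}}

It remains to remove the minus signs from $N$.

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
	By Section~\ref{sec:cographic}, we may take the triangles to be the triads of $G$. Colour the columns of $N$ as in Lemma~\ref{lemma:colour}, so that each row has at most one non-zero entry of each colour.

	By Lemma~\ref{lemma:tu} and Theorem~\ref{thm:gh}, we can negate some columns of colours 1 and 2 so that, in every row, the entries of these two colours sum to $0$ or $\pm 1$. If a row now has non-zero entries of both colours, they are opposite. Negating all columns of colour~2 makes them equal. Treat colours 3 and 4 in the same way, and call the resulting matrix $N_1$. In row $T$ of $N_1$, the non-zero entries of colours 1 and 2 have a common value $a_T$, and those of colours 3 and 4 have a common value $b_T$.

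	Obtain $N_2$ from $N_1$ by negating all columns of colours 3 and 4, and let
	\begin{equation*}
		\cT_1 = \{T : a_T = b_T\} \qquad\text{and}\qquad \cT_2 = \{T : a_T = -b_T\}.
	\end{equation*}
	These families partition the triads. For $T \in \cT_i$, the three non-zero entries in row $T$ of $N_i$ are equal. The incidence matrix of $\cT_i$ therefore arises from $N_i$ by deleting and negating rows, and so is totally unimodular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cographic}]
	By~\eqref{eq:simplify}, it is enough to show that $\tau_w(M) \le 2\nu_w(M)$ for every simple cographic matroid $M$ and every non-negative integer weight function $w$. Let $\cT_1$ and $\cT_2$ be the families given by Theorem~\ref{thm:partition}. Hitting sets for $\cT_1$ and $\cT_2$ together hit every triangle, and a packing from either family is a packing of $M$. By Theorem~\ref{thm:hk},
	\begin{equation*}
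		\tau_w(M) \le \tau_w(\cT_1) + \tau_w(\cT_2) = \nu_w(\cT_1) + \nu_w(\cT_2) \le 2\nu_w(M). \qedhere
	\end{equation*}
\end{proof}

\end{document}
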